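\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pos}{P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Uniform multipliers and small degree]{Uniform multipliers and varieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

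\begin{abstract}
Let $X\subseteq\PP^n$ be a nondegenerate totally-real variety of degree $1+\codim(X)+k$. Blekherman, Smith, and Velasco showed that all nonnegative quadratic forms on $X$ are sums of squares exactly when $k=0$. We treat every $k$. If $\codim(X)\geq 3k+4$ then, with one numerical exception, a single form of degree $2k$ multiplies all nonnegative quadratic forms into sums of squares. This holds in every dimension and for arbitrary singularities, and the degree $2k$ is optimal. For every remaining codimension and non-minimal degree, we construct a surface on which no single multiplier of any degree works.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By Artin's theorem, a nonnegative form becomes a sum of squares after multiplication by a suitable sum of squares. In general the multiplier changes with the form, and its degree grows with the number of variables. This paper shows that both difficulties disappear on varieties whose degree is small compared with their codimension, and it determines exactly how small the degree must be.

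Throughout, $X\subseteq\PP^n$ is a nondegenerate \define{totally-real} variety. Thus it is defined over $\RR$, is geometrically integral, lies in no hyperplane, and has a Zariski dense set of real points. Let $R$ be its homogeneous coordinate ring, and let $\Pos_X\subseteq R_2$ be the cone of quadratic forms that are nonnegative on $X(\RR)$. The \define{excess} of $X$ is the nonnegative integer $\deg(X)-\codim(X)-1$. A \define{uniform multiplier} of degree $2j$ is a nonzero $w\in R_{2j}$ such that, for every $f\in\Pos_X$, the product $wf$ is a sum of squares of elements of $R_{j+1}$.

In these terms, Theorem~1.1 of Blekherman, Smith, and Velasco \cite{BSV1} says that $X$ has a uniform multiplier of degree zero if and only if its excess is zero. Our main result covers every value of the excess.

\begin{theorem}\label{thm:main}
Fix integers $e\geq1$ and $k\geq0$, and consider the nondegenerate totally-real varieties of codimension $e$ and excess $k$.
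\begin{enumerate}
\item[(a)] Suppose that $k=0$, or that $e\geq3k+4$ and $(e,k)\neq(7,1)$. Each of these varieties has a uniform multiplier of degree $2k$ that is a sum of two squares. At least one of them has no uniform multiplier of smaller degree.
\item[(b)] For every other pair $(e,k)$, one of these varieties is a surface with no uniform multiplier of any degree.
\end{enumerate}
\end{theorem}

\noindent
The inequality in part~(a) is equivalent to $\deg(X)<\frac43\codim(X)$. The variety may have any dimension, and it need not be smooth, normal, or linearly normal. The exceptional pair $(7,1)$ is that of the cubic Veronese surface, so it corresponds to ternary sextics.

If the multiplier may depend on the form, bounds independent of the dimension persist in a larger range.

\begin{theorem}\label{thm:varying}
For each $k\geq 0$ there is an integer $N(k)$ with the following property. If $X$ has excess $k$ and $\deg(X)<2\codim(X)$, then every $f\in\Pos_X$ admits a nonzero homogeneous sum of squares $w\in R$ of degree at most $N(k)$ such that $wf$ is a sum of squares.
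\end{theorem}

\noindent
In the range of Theorem~\ref{thm:main}(a), this extra freedom lowers the worst-case degree by at most a factor of two (see Example~\ref{exa:half}). We do not compute $N(k)$, and we do not know whether the inequality in Theorem~\ref{thm:varying} is optimal. Nor do we classify the individual varieties with uniform multipliers in the range of Theorem~\ref{thm:main}(b).

The theorem in \cite{BSV1} was extended to reduced schemes in \cite{BSiV}, and \cite{BPSV} found the number of squares that it requires. Multipliers depending on the form are bounded for curves in \cite{BSV2} and for several classes of surfaces in \cite{BSSV}. The general bound in \cite{LPR} grows with the number of variables. Coleman and Pasechnik \cite{CP} recently determined when a quadratic multiplier, again depending on the form, suffices on projective space.

The closest results on uniform multipliers are due to Reznick and Scheiderer. Reznick \cite{Rez} proved that no uniform multiplier exists for forms on projective space outside Hilbert's cases. Scheiderer \cite{Sc2} proved uniform degree bounds for sums of squares on a nonsingular affine curve with compact real locus. His bounds depend on the curve, and they are unbounded already in genus one \cite{Sc1}. We obtain a numerical bound by adapting the denominator to the curve.

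\subsection*{Contents of the Paper}

Section~\ref{sec:curves} constructs one divisor on a real curve that bounds the poles of certificates for all positive semidefinite forms on all vector bundles. It pushes forms forward along a map with real fibres, a technique used for determinantal representations by Hanselka \cite{Han} and by Kummer and Shamovich \cite{KS}. Section~\ref{sec:obstructions} proves the two negative assertions in Theorem~\ref{thm:main}. The first uses Reznick's idea of degenerating the multiplier by a group action. The second degenerates curves, in the spirit of \cite{Sc1}. Section~\ref{sec:existence} proves the main theorem, using results of Hartshorne and B.~Segre to recognize the varieties as scrolls over curves. Section~\ref{sec:varying} proves Theorem~\ref{thm:varying}.

\section{Positive Semidefinite Forms on Curves}\label{sec:curves}

\noindent
This section provides the positivity certificate behind our existence result. The essential point is that its poles depend only on the curve.

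Let $C$ be a smooth totally-real projective curve of genus $g$, and let $\cE$ be a real vector bundle on $C$. A section $f\in H^0(C,\Sym^2\cE)$ is \define{positive semidefinite} if it defines a positive semidefinite form on $\cE_y^*$ for every $y\in C(\RR)$. A bar denotes complex conjugation of divisors and rational sections on $C_\CC$. Thus $s\bar s$ is the sum of the squares of the real and imaginary parts of $s$.

We call an effective divisor $D$ on $C_\CC$ \define{universal} if, for every $\cE$ and every positive semidefinite $f\in H^0(C,\Sym^2\cE)$, there are sections $s_1,\dotsc,s_N\in H^0(C_\CC,\cE(D))$ with
\[
f=s_1\bar s_1+\dotsb+s_N\bar s_N.
\]

We use the following classical fact. A matrix $H$ over $\CC[t]$ that is Hermitian positive semidefinite for all real $t$ is a finite sum of matrices $v\bar v^\T$, where each $v$ is a polynomial vector. For real symmetric matrices this is Remark~5.10 in \cite{BSV1}. For $H=A+\sqrt{-1}B$, apply the real case to $\left[\begin{smallmatrix}A&-B\\B&A\end{smallmatrix}\right]$, and multiply by $[\,I\ \ \sqrt{-1}I\,]$ on the left and by its adjoint on the right.

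\begin{lemma}\label{lem:fibred}
Let $\pi\colon C\to\PP^1$ be a real morphism with $\pi^{-1}(\PP^1(\RR))=C(\RR)$. Then $C$ has a universal divisor of degree $g-1+\deg(\pi)$.
\end{lemma}

\begin{proof}
The map $\pi$ is unramified at real points, because otherwise some nearby real value would have a non-real preimage. Hence the ramification divisor is $D+\bar D$, where $D$ is its part over the upper half-plane. The Riemann--Hurwitz formula gives $\deg(D)=g-1+\deg(\pi)$.

Let $f\in H^0(C,\Sym^2\cE)$ be positive semidefinite. On $\PP^1_\CC$, write
\[
\cF:=\pi_*\bigl(\cE(D)\bigr)\cong\bigoplus\nolimits_i\cO(a_i).
\]
Choose a basis $(b_i)$ of $\cF$ over $\CC[t]$ adapted to this splitting, so that $\sum_i v_i(t)b_i$ is a global section exactly when $\deg(v_i)\leq a_i$ for all $i$. The inverse different of $\pi$ is $\cO(D+\bar D)$, so the trace pairing identifies $\cF^*$ with $\pi_*(\cE^*(\bar D))$. Let $(b_i^*)$ be the dual basis and set
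\[
H_{il}:=\Tr f\bigl(b_i^*,\overline{b_l^*}\bigr).
\]
Over the affine line, the function under the trace has poles bounded by $D+\bar D$, so $H_{il}$ is a polynomial. Since $t^{-a_i}b_i^*$ is a regular section of $\cF^*$ at infinity, we have $\deg(H_{il})\leq a_i+a_l$.

For real $t$, the fibre $\pi^{-1}(t)$ consists of distinct real points. The matrix $H(t)$ represents the Hermitian extension of $\bigoplus_{\pi(y)=t}f_y$ in the basis $(b_i^*)$, so it is positive semidefinite. Write $H=\sum_v v\bar v^\T$. The diagonal entries show that $\deg(v_i)\leq a_i$, so each $s_v:=\sum_i v_ib_i$ lies in $H^0(\cF)=H^0(\cE(D))$.

Over a real value $t$, duality of the two bases gives
\[
\sum\nolimits_v s_v\otimes\bar s_v=\sum\nolimits_{i,l}H_{il}\,b_i\otimes\bar b_l=\bigoplus\nolimits_{\pi(y)=t}f_y .
\]
The diagonal block at $y$ says that $\sum_v s_v\bar s_v$ and $f$ agree at $y$. Since the real points are Zariski dense, the two sections are equal.
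\end{proof}

Such a morphism exists only when $C$ is \define{dividing}, meaning that $C(\CC)\setminus C(\RR)$ is disconnected. A double cover removes this restriction.

\begin{proposition}\label{pro:universal}
If $g=0$, then the zero divisor is universal. If $g\geq1$, then $C$ has a universal divisor of degree at most $5g-2$.
\end{proposition}

\begin{proof}
Ahlfors \cite{Ahl} proved that every dividing curve has a morphism as in Lemma~\ref{lem:fibred} of degree at most $g+1$. A dividing curve therefore has a universal divisor of degree at most $2g$. This settles the dividing case, including $g=0$.

Suppose that $C$ is not dividing. Cut two copies of $C(\CC)$ along $C(\RR)$ and glue them crosswise. The result is a connected unramified double cover $\rho\colon C'\to C$. The map that conjugates points and exchanges the two copies extends to a real structure on $C'$ with real locus $\rho^{-1}(C(\RR))$. Hence $C'$ is a dividing curve of genus $2g-1$, and it has a universal divisor $D'$ of degree at most $4g-2$.

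Write $\RR(C')=\RR(C)(\sqrt\psi)$. Since $\rho$ is unramified, $\Div(\psi)=2B$ for a real divisor $B$. Since real points have real preimages, $\psi$ is nonnegative on $C(\RR)$. By Witt's theorem \cite{Wit}, a nonnegative rational function on a real curve is a sum of two squares, so $\psi=\phi\bar\phi$ with $\phi\in\CC(C)$.

The divisor $\Div(\phi)-B$ changes sign under conjugation, so it has the form $Z-\bar Z$. Adding a multiple of a real point to $Z$, we may assume that $\deg(Z)=g$. Riemann--Roch provides $\chi\in\CC(C)^\times$ such that $Z+\Div(\chi)$ is effective. After replacing $\phi$ with $\phi\chi/\bar\chi$, we have
\[
\Div(\phi)=B+Z-\bar Z,\qquad Z\geq0,\qquad \deg(Z)=g.
\]
We claim that $D:=\rho_*D'+\bar Z$, which has degree at most $5g-2$, is universal.

Given a positive semidefinite $f$, write $\rho^*f=\sum_i s_i\bar s_i$ with $s_i\in H^0((\rho^*\cE)(D'))$. Decompose $s_i=a_i+b_i\sqrt\psi$, where $a_i$ and $b_i$ are rational sections of $\cE$ on $C_\CC$. Averaging over the deck transformation gives
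\[
f=\sum\nolimits_i\bigl(a_i\bar a_i+(\phi b_i)\overline{(\phi b_i)}\bigr).
\]
The even and odd parts of $s_i$ have poles bounded by $\rho^*\rho_*D'$. Thus $a_i\in H^0(\cE(\rho_*D'))$ and $b_i\in H^0(\cE(\rho_*D'+B))$. It follows that both $a_i$ and $\phi b_i$ lie in $H^0(\cE(D))$.
\end{proof}

\section{Obstructions to Uniform Multipliers}\label{sec:obstructions}

\noindent
In this section, we construct the varieties that make Theorem~\ref{thm:main} sharp. On a totally-real variety, a sum of squares vanishes only if every summand does. Consequently, the sums of squares of each degree form a closed cone (cf.\ Lemma~2.1 in \cite{BSV1}).

The first construction shows that the degree $2k$ cannot be lowered.

\begin{proposition}\label{pro:lower}
If $k\geq1$ and $e\geq k+4$, then some variety of codimension $e$ and excess $k$ has no uniform multiplier of degree less than $2k$.
\end{proposition}

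\begin{proof}
Set $r:=k+2$. Let $X\subset\PP^{2e}$ have coordinate ring
\[
R:=\RR[\,z_0,\ z_0t,\ z_0t^r,\ z_1,\ z_1t,\ \dotsc,\ z_{e-1},\ z_{e-1}t\,],
\]
graded by the degree in the variables $z_i$. It is the image of $\PP\bigl(\cO_{\PP^1}(r)\oplus\cO_{\PP^1}(1)^{\oplus(e-1)}\bigr)$ under an injective morphism. Hence it has dimension $e$, codimension $e$, and degree $r+e-1=e+1+k$. Injectivity also shows that every real point of $X$ comes from a real point of the bundle.

We first construct a nonnegative form whose representations as a sum of squares are rigid. Put $\mathbf t:=(1,t,\dotsc,t^r)^\T$ and $\mathbf z:=(z_1,\dotsc,z_{r+1})^\T$; here we use $r+1\leq e-1$. For small $\eta>0$, the polynomial $1+t^{2r}-\eta\|\mathbf t\|^2$ is nonnegative and hence a sum of squares. Thus $1+t^{2r}=\|G\mathbf t\|^2$ for an invertible real matrix $G$.

Let $J$ be the lower shift matrix, so that $(I-tJ)\mathbf t=(1,0,\dotsc,0)^\T$. The matrix $B:=(G^\T)^{-1}(I-tJ)^\T$ has entries of degree at most one and a nonzero constant determinant. Define
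\[
f:=\|z_0G\mathbf t+B\mathbf z\|^2=(1+t^{2r})z_0^2+2z_0z_1+\|B\mathbf z\|^2 .
\]
The second expression shows that $f\in R_2$, and the first shows that $f\in\Pos_X$.

Suppose that $f=\|z_0v+B'\mathbf z\|^2$ for a vector $v$ and a matrix $B'$ over $\RR[t]$. The polynomial matrix $U:=B'B^{-1}$ satisfies $U^\T U=I$, so it is constant. Since $f$ vanishes when $\mathbf z=-z_0B^{-1}G\mathbf t$, we obtain $v=UG\mathbf t$. The matrix $UG$ is injective. Therefore, in every representation of $f$ as a sum of squares in $\RR[t,z_0,\dotsc,z_{e-1}]$, each of the monomials $z_0,z_0t,\dotsc,z_0t^r$ occurs in one of the squared polynomials.

Now suppose that $X$ has a uniform multiplier of degree $2j$. These multipliers, together with zero, form a closed cone that is invariant under positive rescalings of the variables. Taking a limit along a general one-parameter group of rescalings, we obtain a uniform multiplier $w$ with a single term. Because $wz_0^2$ is a sum of squares, we may assume that $w=h^2$ for a monomial $h$.

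Write $h^2f=\sum_i\sigma_i^2$ with $\sigma_i\in R_{j+1}$. A variable that divides a sum of real squares divides each squared polynomial, so $h$ divides every $\sigma_i$ in the polynomial ring. As $R$ is spanned by monomials, the rigidity of $f$ gives
\[
hz_0t^l\in R_{j+1}\qquad\text{for } 0\leq l\leq r.
\]
The exponents of $t$ in these monomials cover all residues modulo $r$. On the other hand, the exponent of $t$ in any monomial of $R_{j+1}$ is congruent to one of $0,1,\dotsc,j+1$. Hence $j+1\geq r-1$, that is, $j\geq k$.
\end{proof}

The second obstruction comes from a hyperplane that touches a surface at one real point and crosses it elsewhere.

\begin{lemma}\label{lem:touch}
Let $\nu\colon Y\to X$ be a real birational morphism from a smooth projective surface. Let $p\in Y(\RR)$ be such that $\nu$ is an isomorphism over a neighbourhood of $\nu(p)$. Suppose that $\ell\in R_1$ vanishes at $p$, does not change sign near $p$, and cuts out a geometrically integral totally-real curve $\Gamma$ on $Y$. Then every uniform multiplier on $X$ vanishes at $\nu(p)$.
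\end{lemma}

\begin{proof}
Choose coordinates with $\nu(p)=[1:0:\dotsb:0]$, and set $q:=x_1^2+\dotsb+x_n^2-\eta x_0^2$. For small $\eta>0$ and a suitable sign of $\ell$, we have $\ell/x_0\geq0$ on $X(\RR)\cap\{q\leq0\}$. It follows that
\[
q+\eta\epsilon^{-2}(\ell+\epsilon x_0)^2\in\Pos_X\qquad\text{for all }\epsilon>0.
\]
Let $w$ be a uniform multiplier of degree $2j$, and let $\Gamma_\epsilon\subset Y$ be the divisor of $\ell+\epsilon x_0$. For $\epsilon>0$, the restriction of $wq$ to $\Gamma_\epsilon$ is then a sum of squares.

After multiplying $w$ by an even power of $x_0$, we may assume that $H^1(\Gamma,\cO(i))=0$ for all $i>j$. For each such $i$, the spaces $H^0(\Gamma_\epsilon,\cO(i))$ form a vector bundle near $\epsilon=0$. Trivialize the bundles for $i=j+1$ and $i=2j+2$, and choose positive semidefinite Gram matrices for $wq|_{\Gamma_\epsilon}$.

These matrices stay bounded as $\epsilon\to0$. Otherwise a limit of normalized matrices would give a nontrivial sum of squares vanishing on the totally-real curve $\Gamma$. Passing to a convergent subsequence, we see that $wq|_\Gamma$ is a sum of squares. Since $q(p)<0$, this gives $w(p)\leq0$. Since $wx_0^2$ is a sum of squares, we also have $w(p)\geq0$.
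\end{proof}

\begin{proposition}\label{pro:none}
Suppose that $k\geq1$ and $1\leq e\leq3k+3$, or that $(e,k)=(7,1)$. Then some surface of codimension $e$ and excess $k$ has no uniform multiplier.
\end{proposition}

\begin{proof}
In the first case, take $Y_0:=\PP^1\times\PP^1$, $L:=\cO(k+1,2)$, and the section $\ell:=x^2+y^2-x^{k+1}y^2$. In the second, take $Y_0:=\PP^2$, $L:=\cO(3)$, and $\ell:=x^2+y^2-x^3$. The bundle $L$ embeds $Y_0$ with excess $k$ and codimension $e_0$, where $e_0=3k+3$ or $e_0=7$ respectively. In both cases the divisor $\Gamma$ of $\ell$ is geometrically integral and totally-real. At the origin $p_0$, the section $\ell$ has a double zero with positive definite Hessian.

Let $Y$ be the blow-up of $Y_0$ at $e_0-e$ general real points of $\Gamma$, and let $V\subseteq H^0(L)$ consist of the sections vanishing at these points. We have $\dim(V)=e+3$, and $\Gamma$ spans a space $\PP^{e_0+1}$. By the trisecant lemma, projecting a nondegenerate curve in $\PP^N$ with $N\geq3$ from a general point of the curve is birational and lowers the degree by one. Hence, once the chosen points are removed from its base divisor, $V|_\Gamma$ is basepoint-free and maps $\Gamma$ birationally onto a curve of degree $e+1+k$.

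The strict transform of $\Gamma$ is a member of the induced system on $Y$. This system is therefore basepoint-free, and its self-intersection is $e+1+k$. It defines a morphism $\nu$ onto a surface $X\subset\PP^{e+2}$ with $\deg(\nu)\deg(X)=e+1+k$. A hyperplane section of $X$ contains a curve of degree $e+1+k$, so $\nu$ is birational and $X$ has excess $k$.

The sections of $L$ that are singular at $p_0$ form a space of dimension $e_0$, and their restrictions to $\Gamma$ form a space of dimension $e_0-1$. The $e_0-e$ general points thus impose independent conditions on these sections. It follows that $V$ surjects onto the $1$-jets at $p_0$.

Consequently, for real $p$ near $p_0$, some $\ell_p\in V$ close to $\ell$ is singular at $p$. Its Hessian is positive definite. Its divisor on $Y$ is geometrically integral and has a smooth real point, because these are open conditions. By Lemma~\ref{lem:touch}, a uniform multiplier would vanish on a Zariski dense subset of $X$, which is impossible.
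\end{proof}

\section{Existence of Uniform Multipliers}\label{sec:existence}

\noindent
This section completes the proof of the main theorem. In the three lemmas, $X$ has dimension $m$, codimension $e$, and degree $d=e+1+k$, where
\[
k\geq1,\qquad e\geq3k+4,\qquad (e,k)\neq(7,1).
\]
In particular, $4k+5\leq d\leq2e+1$. We show that $X$ is a scroll over a curve of genus $g\leq k$. The multiplier is then built from two factors. One has degree $k-g$ and corrects the failure of projective normality. The other has degree $g$ and clears the poles along a universal divisor.

\begin{lemma}\label{lem:scroll}
There are a smooth totally-real curve $C$ of genus $g\leq k$ and a real vector bundle $\cE$ on $C$, of rank $m$ and degree $d$, such that $R_1\subseteq H^0(\cE)$ generates $\cE$ and defines a birational morphism $\nu\colon\PP(\cE)\to X$.
\end{lemma}

\begin{proof}
Let $g$ be the geometric genus of a general curve section of $X$. This curve spans $\PP^{e+1}$ and has degree $d\leq2e+1$. By Clifford's theorem, the hyperplane bundle on its normalization is nonspecial. Riemann--Roch gives $e+2\leq d+1-g$, so $g\leq k$. If $m=1$, then we take $C$ to be the normalization of $X$.

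Suppose that $m\geq2$, and work over $\CC$. We use Hartshorne's theorem (Theorem~4.1 in \cite{Har}; see also \S2.3 in \cite{CD}). It concerns a smooth curve of genus $g$ with self-intersection at least $4g+5$ on a smooth surface. After a birational map that is an isomorphism near the curve, the curve is either a section of a ruled surface or a plane cubic.

Apply this to a general hyperplane section on a resolution of a general surface section of $X$. A plane cubic would give $d=9$, which forces $(e,k)=(7,1)$. Hence the general surface section is covered by lines. For a general point $x\in X$, the tangent directions of the lines on $X$ through $x$ therefore meet a general line in the projectivized tangent space. They form a set of dimension at least $m-2$, so $X$ contains a family of lines of dimension at least $2m-3$.

By a theorem of B.~Segre (see \cite{Rog}), an $m$-dimensional variety with such a family is a linear space, a quadric, or the union of a one-parameter family of $(m-1)$-planes. Since $d>2$, the last case holds. A general point lies on only one $(m-1)$-plane in $X$, because a surface with two lines through a general point is a plane or a quadric. The family is thus unique, and so it is defined over $\RR$.

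Let $C$ be the normalization of the corresponding curve in the Grassmannian, and let $\cE$ be the pullback of the universal quotient bundle. The morphism $\PP(\cE)\to X$ is birational, so $C$ is totally-real and $\deg(\cE)=d$. A general curve section of $X$ meets a general plane of the family once, so $C$ has genus $g$.
\end{proof}

We regard $R$ as a subring of $S:=\bigoplus_{j\geq0}H^0(C,\Sym^j\cE)$, which is a domain and a finite $R$-module.

\begin{lemma}\label{lem:conductor}
There is a nonzero $c\in R_{k-g}$ with $cS\subseteq R$.
\end{lemma}

\begin{proof}
Let $A=\RR[y_0,\dotsc,y_m]\subseteq R$ be a Noether normalization by general linear forms. The section $X\cap\{y_1=\dotsb=y_m=0\}$ is transverse and consists of $d\leq2e+1$ points in linearly general position in $\PP^e$. These points impose independent conditions on quadrics; see Chapter~III in \cite{ACGH}. We can therefore choose the constant $1$, a further $e$ elements of $R_1$, and $k$ elements of $R_2$ that restrict to a basis of the functions on these points when $y_0=1$. They are linearly independent over $A$, and they span a free graded $A$-module $F\subseteq R$.

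For $j\gg0$, we have
\begin{align*}
\dim F_j&=\tbinom{j+m}{m}+e\tbinom{j+m-1}{m}+k\tbinom{j+m-2}{m}\\
&=d\tbinom{j+m-1}{m}+\tbinom{j+m-1}{m-1}-k\tbinom{j+m-2}{m-1},
\end{align*}
while Riemann--Roch gives
\[
\dim S_j=d\tbinom{j+m-1}{m}+(1-g)\tbinom{j+m-1}{m-1}+h^1(\Sym^j\cE).
\]
For large $j$, the last term equals $h^0\bigl(X,(R^1\nu_*\cO)(j)\bigr)$. This sheaf is supported where $\nu$ has positive-dimensional fibres, which is a set of dimension at most $m-2$. Hence the Hilbert polynomial of $S/F$ is
\[
(k-g)\,\frac{j^{m-1}}{(m-1)!}+\text{terms of lower degree}.
\]

For each height-one prime $(p)$ of $A$, let $n_p$ be the length of $(S/F)_{(p)}$. The primes with $n_p>0$ are homogeneous, and additivity of multiplicity gives $\sum_p n_p\deg(p)=k-g$. Set $c:=\prod_p p^{n_p}$. Then $cS\subseteq F_{(p)}$ for every height-one prime. A free $A$-module is the intersection of these localizations, so $cS\subseteq F\subseteq R$.
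\end{proof}

\begin{lemma}\label{lem:section}
If $g\geq1$ and $D$ is a divisor on $C_\CC$ of degree at most $5g-2$, then $(\Sym^g\cE)(-D)$ has a nonzero global section.
\end{lemma}

\begin{proof}
We claim that $\cE_\CC$ has a subbundle $\cF$ of slope greater than $4g$. Suppose not. Since $\cE$ is globally generated, each factor of its Harder--Narasimhan filtration is then semistable of some rank $r$ and some slope $\mu\in[0,4g]$.

If $\mu\leq2g-2$, then Clifford's theorem for semistable bundles gives $h^0\leq r(1+\mu/2)$ for this factor; see Theorem~2.1 in \cite{BGN}. For $g=1$, this is the usual bound $h^0\leq r$ in slope zero. If $\mu>2g-2$, then the factor is nonspecial and $h^0=r(\mu+1-g)$. In both cases $h^0\leq r(1+\frac34\mu)$. Summing over the factors yields
\[
m+d-k=\dim R_1\leq h^0(\cE)\leq m+\tfrac34d.
\]
This contradicts $d\geq4k+5$ and proves the claim.

The Euler characteristic of $(\Sym^g\cF)(-D)$, divided by its rank, exceeds
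\[
4g^2-(5g-2)+1-g=4g^2-6g+3>0.
\]
Hence this subbundle of $(\Sym^g\cE)(-D)$ has a nonzero section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is Theorem~1.1 in \cite{BSV1}, and part~(b) is Proposition~\ref{pro:none}. For $k\geq1$, the optimality in part~(a) follows from Proposition~\ref{pro:lower}. It remains to construct the multiplier.

Take $C$ and $\cE$ from Lemma~\ref{lem:scroll}, the form $c$ from Lemma~\ref{lem:conductor}, and a universal divisor $D$ from Proposition~\ref{pro:universal}. Choose a nonzero section $u$ of $(\Sym^g\cE)(-D)$. For $g=0$ we take $u=1$, and otherwise we use Lemma~\ref{lem:section}. As $D$ is effective, $u$ belongs to $S_g\otimes\CC$. Hence $h:=cu$ is a nonzero element of $R_k\otimes\CC$, and $w:=h\bar h\in R_{2k}$ is a nonzero sum of two squares.

Every $f\in\Pos_X$ is a positive semidefinite section of $\Sym^2\cE$. Thus $f=\sum_i s_i\bar s_i$ with $s_i\in H^0(\cE(D))$. We have $us_i\in S_{g+1}\otimes\CC$, so $hs_i\in R_{k+1}\otimes\CC$. Therefore
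\[
wf=\sum\nolimits_i(hs_i)\overline{(hs_i)}
\]
is a sum of squares of elements of $R_{k+1}$.
\end{proof}

\begin{remark}
When $X$ is a curve as in this section, we may apply the universality of $D$ to every power of the line bundle $\cE$. The same $w$ then works for the nonnegative forms of all even degrees.
\end{remark}

\section{Varying the Multiplier}\label{sec:varying}

\noindent
We now allow the multiplier to depend on the form. For fixed excess, Theorem~\ref{thm:main} leaves only finitely many degrees to consider. The next lemma controls the dimension in those cases.

\begin{lemma}\label{lem:cone}
For each $d$, there is an integer $b$ such that every $X$ of degree $d<2\codim(X)$ is a cone, possibly with empty vertex, over a variety spanning a projective space of dimension less than $b$.
\end{lemma}

\begin{proof}
The vertex of $X_\CC$ is defined over $\RR$, so we may work over $\CC$. Put $e:=\codim(X)<d$ and $P:=\CC[x_0,\dotsc,x_n]$. General projections to hypersurfaces provide $e$ forms of degree at most $d$ such that the ideal $I$ of $X$ is a minimal prime over them.

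By the theorem of Ananyan and Hochster (Corollary~B and \S2 in \cite{AH}), these forms lie in a subalgebra $A=\CC[G_1,\dotsc,G_b]$ with the following properties. The number $b$ is bounded in terms of $d$, the $G_i$ are a homogeneous regular sequence, and prime ideals of $A$ extend to prime ideals of $P$. In particular, $P$ is free over $A$. We have $I=\mathfrak pP$ for the prime $\mathfrak p:=I\cap A$, which has height $e$.

Suppose that $\deg(G_1)\geq2$ and that $\mathfrak p$ is not generated by $\mathfrak q:=\mathfrak p\cap\CC[G_2,\dotsc,G_b]$. Then $\mathfrak q$ has height $e-1$. The prime $\mathfrak qP$ defines a nondegenerate variety of codimension $e-1$, whose degree is at least $e$. The ideal of leading forms of $\mathfrak p$ with respect to the variable $G_1$ has the same Hilbert function as $\mathfrak p$. It is contained in $(\mathfrak q,G_1)$, which also has height $e$. Extending to $P$ and comparing degrees gives $d\geq e\deg(G_1)\geq2e$, a contradiction.

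Thus $\mathfrak p$ is invariant under translation of each nonlinear generator $G_i$. It is therefore generated by polynomials in the linear generators, of which there are at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varying}]
By Theorem~\ref{thm:main}, we may assume that $\codim(X)\leq3k+4$. Then $\deg(X)\leq4k+5$. By Lemma~\ref{lem:cone}, $X$ is a cone over a totally-real variety $X_0$ whose degree and ambient dimension are bounded in terms of $k$.

Let $z$ be the vector of vertex variables, and write $f=z^\T Az+2z^\T Bx+q(x)$. Nonnegativity implies that $A$ is positive semidefinite. It also implies that $z^\T B=0$ for $z\in\ker(A)$, because $X_0(\RR)$ spans its ambient space. Completing squares expresses $f$ as a sum of squares plus some $f_0\in\Pos_{X_0}$. A sum-of-squares multiplier for $f_0$ is also one for $f$, and we may assume that $f_0\neq0$.

The variety $X_0$ is cut out set-theoretically by a bounded number of forms of bounded degree. The effective Positivstellensatz \cite{LPR} gives an identity $\sigma_1f_0=f_0^{2a}+\sigma_2$ in its coordinate ring, where $\sigma_1$ and $\sigma_2$ are sums of squares of degree bounded in terms of $k$. Since $X_0$ is totally-real, the right side is nonzero, and the leading homogeneous part of a sum of squares is again a sum of squares. The leading part of $\sigma_1$ is the required multiplier.
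\end{proof}

We close with two examples that limit possible improvements.

\begin{example}\label{exa:half}
Take $X$ and $r=k+2$ from Proposition~\ref{pro:lower}, and write $(x_0,x_1,x_2)=(z_0,z_0t,z_0t^r)$. Let $f=x_0x_2$ if $r$ is even and $f=x_1x_2$ if $r$ is odd, so that $f\in\Pos_X$. Suppose that $w\neq0$ and $wf$ are homogeneous sums of squares with $\deg(w)<k$. Substituting $z_i=\lambda_iz_0$ for $i\geq1$, with general real $\lambda_i$, gives such an identity on a plane curve of degree $r$. The identity has degree less than $r$, so it holds in $\RR[x_0,x_1,x_2]$. This is impossible because $f$ is indefinite there. Hence $N(k)\geq k$, even in the range of Theorem~\ref{thm:main}(a).
\end{example}

\begin{example}
Some restriction on the codimension is needed in Theorem~\ref{thm:varying}. Blekherman, Gouveia, and Pfeiffer \cite{BGP} constructed nonnegative quartics for which the least degree of a sum-of-squares multiplier tends to infinity with the number of variables. Let $p$ be the homogenization of such a quartic with respect to $x_0$. The hypersurface $yx_0^3=p$ is totally-real and has excess two, and the quadratic form $yx_0$ is nonnegative on it. Setting $x_0=1$ and $y=p$ converts a multiplier for $yx_0$ into a multiplier for the quartic, and at most quadruples its degree. Thus no bound depending only on the excess holds for all varieties.
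\end{example}

\end{document}
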